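# Going Below Quadratic Kernels for Vulnerability Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vertex integrity problem (VI) asks whether a graph $G$ has a vertex set $S$ such that $|S|$ plus the size of the largest component of $G-S$ is at most $p$. Casel, Friedrich, Niklanovits, Simonov and Zeif gave a kernel with $3p^2$ vertices for VI, and one with $O(p^{2.5})$ vertices for its weighted version (wVI). We show that a quadratic number of vertices is not necessary: both problems have deterministic kernels with $p^2/2^{\Omega((\log p)^{1/3})}$ vertices. The kernel encodes a verifier that computes the sizes of the remaining components without looking at most of their vertices. It combines expander decompositions with a probabilistic polynomial whose errors all have the same sign.

This kernel may increase the parameter. Without increasing the parameters, we obtain $p^2$ vertices for VI and wVI, and $3kW$ vertices for weighted component order connectivity (wCOC). We also show that a kernel with $p^{2-\varepsilon}$ vertices cannot be obtained by deletion rules unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, and that an encoding of our kind with this size would give a truly subquadratic co-nondeterministic algorithm for Orthogonal Vectors.

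**Keywords:** Kernelization, Vertex Integrity, Component Order Connectivity, Crown Decomposition, Polynomial Method

## 1 Introduction

A network is vulnerable if the loss of a few vertices leaves only small connected parts. *Vertex integrity*, introduced by Barefoot et al. [3], expresses this in one number. Given a graph $G$ and an integer $p$, the problem VI asks for a set $S$ such that $|S|$ and the size of the largest component of $G-S$ add up to at most $p$. *Component order connectivity* (COC) bounds the two quantities separately, by $k$ and $W$. In the weighted problems wVI and wCOC, both quantities are measured by vertex weights.

We study how few vertices an instance needs after polynomial-time preprocessing. For VI, the order $p^2$ is a natural limit for reduction rules. A solution may have about $p$ vertices, and each of them may be needed to break up its own region of about $p$ vertices. We show that kernelization can nevertheless pass this limit.

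**Related Work.** Drange et al. [10] gave kernels with $p^3$ vertices for wVI and $kW(k+W)+k$ vertices for wCOC. For unweighted COC, Xiao [26] obtained $9kW$ vertices, and Casel et al. [6] obtained $3kW$ vertices through the balanced crown decomposition. Kumar and Lokshtanov [16] reach $2kW$ vertices in time $n^{O(W)}$.

The closest work is that of Casel, Friedrich, Niklanovits, Simonov and Zeif [7]. Their kernels have

- $3p^2$ vertices for VI;
- $3(p^2+p^{1.5}p_\ell)$ vertices for wVI, where $p_\ell\le p$ is the least possible weight of the heaviest component left by a solution;
- $3\mu(k+\sqrt\mu W)$ vertices for wCOC, where $\mu=\max(k,W)$.

To our knowledge, these are the best previous bounds.

Recent kernels for other problems save vertices by storing information in the edges of a new graph. Sheng and Xiao did this for Hitting Set (see the account in [25]), and Tian, Pan and Xiao [25] for edge modification problems; see also [23] for Feedback Vertex Set. From [25] we take the plan of encoding a verifier, the use of expanders to support table lookups, and the idea of scanning only those groups of constraints that contain a violation. Earlier relatives are batch codes [15] and the row and column constructions of Dell and Marx [8].

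Expander decompositions were used for connectivity under vertex failures by Long and Saranurak [18]. Our polynomial is a variant of the probabilistic polynomials for OR [4, 24]. Making such polynomials one-sided is an idea used by Braverman [5]. Probabilistic polynomials were applied to Orthogonal Vectors in [1], and to write matrices as low rank plus sparse in [2].

**Our Contribution.** Our main result, Theorem 6, is a deterministic kernel with $p^2/2^{\Omega((\log p)^{1/3})}$ vertices for VI and wVI. This improves on $3p^2$ by more than any power of $\log p$. The same bound holds for COC and wCOC with $p=k+W$. As in [23, 25], the output parameter may exceed the input parameter. The saving concerns vertices, and we claim none for edges.

We first improve the three bounds of [7] without increasing any parameter (Section 3). We obtain $p^2$ vertices for VI and wVI, and $3kW$ vertices for wCOC.

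We do not settle whether $O(p^{2-\varepsilon})$ vertices are possible. Section 5 proves obstacles for two classes of kernels, one containing the crown-based VI kernels and the other containing our encoding. These are not lower bounds for arbitrary kernels.

## 2 Preliminaries

**Graph Terminology.** Graphs are simple, weights are positive integers, and logarithms are binary. For a vertex set $A$, the set $N(A)$ consists of its neighbors outside $A$. We identify components with their vertex sets. We write $\mathrm{mc}(G)$ for the largest weight of a component of $G$, which is $0$ for the empty graph. Unweighted graphs have unit weights. A *solution* of $(G,p)$ is a set $S$ with $w(S)+\mathrm{mc}(G-S)\le p$. A solution of $(G,k,W)$ is a set $S$ with $w(S)\le k$ and $\mathrm{mc}(G-S)\le W$.

**Parameterized Terminology.** A *kernel* is a deterministic polynomial-time algorithm that returns an equivalent instance of the same problem, with size and parameter bounded by functions of the input parameter. We assume that input parameters are positive.

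**Crown Decompositions.** We need the following consequence of the balanced crown decomposition. Components of $G$ of size at most $\lambda$ are placed in $C$.

**Fact A** ([6, Theorem 7]). *Given an unweighted graph $G$ and an integer $\lambda\ge1$, one can compute in polynomial time a partition $V(G)=C\cup H\cup R$ and an integer $r\ge0$ such that $N(C)\subseteq H$, $\mathrm{mc}(G[C])\le\lambda$, $|R|\le3\lambda r$, and $G$ has $|H|+r$ disjoint connected sets of size greater than $\lambda$.*

**Further Tools.** A *separation* of $G$ is a pair $(A,B)$ of nonempty sets with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *sparsity* is $|A\cap B|/(|A||B|)$.

**Fact B** ([17], see also [11]). *In an $n$-vertex graph, a separation whose sparsity is within a factor $O(\log n)$ of the minimum can be found in polynomial time.*

**Fact C** ([20]). *Given $G$ and $K$, one can find in polynomial time a spanning subgraph that is a union of $K$ forests, in which the ends of every omitted edge are joined by $K$ internally disjoint paths.*

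**Fact D** (extractors, [21]). *For $0\le j\le m$ there is a uniformly polynomial-time computable map $E_j\colon\{0,1\}^m\times\{0,1\}^{O(\log^3(m+2))}\to\{0,1\}^j$ such that, for every $A\subseteq\{0,1\}^m$ with $|A|\ge2^j$, there are at least $2^{j-1}$ distinct values $E_j(a,y)$ with $a\in A$.*

**Fact E** ([14, 22]). *Consider a RAM program with $b$-bit words, run for at most $\theta$ steps on an input of at most $\theta$ words. One can construct, in time polynomial in $\theta$ and $b$, a 3-CNF formula of size $\theta(b+\log\theta)^{O(1)}$ whose satisfying assignments, restricted to the input bits, are exactly the accepted inputs.*

## 3 Improved Crown Kernels for VI, wVI and wCOC

This section proves the following two theorems. The first is also the initial step of our main kernel.

**Theorem 1.** *VI and wVI admit kernels with at most $p^2$ vertices that do not increase $p$.*

**Theorem 2.** *wCOC admits a kernel with at most $3kW$ vertices that increases neither $k$ nor $W$.*

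Both use the following form of the weighted expansion argument (compare [7, 16, 26]).

**Lemma 3.** *Let $C,H$ be disjoint vertex sets of an unweighted graph $G$ with $N(C)\subseteq H$ and $\mathrm{mc}(G[C])\le\lambda$, and let $q\ge\lambda\geq 1$. In polynomial time we can find $H'\subseteq H$ such that the union $C'$ of the components $Q$ of $G[C]$ with $N(Q)\subseteq H'$ satisfies:*

1. *$|C\setminus C'|\le q|H\setminus H'|$;*
2. *for every $A\subseteq H'$, the components of $G[C']$ adjacent to $A$ have at least $q|A|$ vertices in total;*
3. *if $\mathrm{mc}(G-S)\le q-\lambda+1$, then $|S\cap(C'\cup H')|\ge|H'|$.*

*Proof.* Choose $H'$ to maximize $|C'|-q|H'|$. This is a minimum cut problem, with arcs of capacity $|Q|$ from the source to each component $Q$, infinite arcs from $Q$ to $N(Q)$, and arcs of capacity $q$ from $H$ to the sink. Comparing $H'$ with $H$ gives (1), and comparing it with $H'\setminus A$ gives (2).

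For (3), let $A=H'\setminus S$. For each $a\in A$, the components adjacent to $a$ that avoid $S$ have at most $q-\lambda$ vertices in total. So (2) gives $q|A|\le(q-\lambda)|A|+\lambda|S\cap C'|$, that is, $|S\cap C'|\ge|A|$. ∎

### 3.1 Vertex Integrity

As in [7], we find a lower bound $c$ on the permitted component size and record it by a clique $K_c$. The gain comes from comparing the packing in Fact A with $p-\lambda$ instead of $p$.

**Crown reduction (CrownVI).**

1. If $|V(G)|\le p^2$, return the input.
2. Apply Fact A for $\lambda=1,\dots,p$. Let $c$ be the least $\lambda$ for which $|H|+r\le p-\lambda$. If there is none, return the no-instance $(K_1,0)$.
3. Apply Lemma 3 to the decomposition for $\lambda=c$, with $q=p+c-1$. Delete $C'\cup H'$, add a disjoint $K_c$, and decrease $p$ by $|H'|$.

**Lemma 4.** *CrownVI returns an equivalent instance with at most $p^2$ vertices.*

*Proof.* Assume $|V(G)|>p^2$. Let $S$ be a solution and $W=p-|S|$. Then $1\le\mathrm{mc}(G-S)\le W$, so $S$ meets every connected set of size greater than $W$. Hence $\lambda=W$ passes the test in step 2, and $c\le W$. By Lemma 3(3), the set $S\setminus(C'\cup H')$ has at most $|S|-|H'|$ vertices. It leaves components of size at most $W$ in the output graph, so it is a solution there.

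Conversely, let $S^*$ solve the output instance and leave a largest component of size $m$. Let $S_0$ be its part outside $K_c$. Since $|S^*\cap K_c|+m\ge c$, we have $|S_0|+\max(c,m)\le|S^*|+m\le p-|H'|$. Deleting $S_0\cup H'$ from $G$ leaves components of size at most $\max(c,m)$, so this set is a solution.

By Lemma 3(1), the number of output vertices is at most
$$3cr+(p+c)|H|+c\le(p-c)\max(3c,p+c)+c .$$
Clearly $p^2-c^2+c\le p^2$. Also $p^2-3c(p-c)-c=(p-3c/2)^2+3c^2/4-c$ is nonnegative for $c\ge2$, and equals $(p-1)(p-2)\ge0$ for $c=1$. ∎

### 3.2 Weighted Vertex Integrity and Component Order Connectivity

The *blow-up* $\hat G$ of a weighted graph replaces every vertex $v$ by a clique of $w(v)$ unweighted copies, and makes copies of adjacent vertices adjacent. We write $\hat S$ for the set of all copies of vertices of $S$. The next lemma is the familiar observation that twins need not be separated in VI (see, e.g., [13]).

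**Lemma 5.** *The instances $(G,p)$ and $(\hat G,p)$ are equivalent.*

*Proof.* A set $S$ solves $(G,p)$ exactly when $\hat S$ solves $(\hat G,p)$. Suppose a solution of $(\hat G,p)$ contains some but not all copies of $v$. Restoring one deleted copy enlarges one component by one vertex and merges no components, so the result is again a solution. Repeating this gives a solution of the form $\hat S$. ∎

*Proof of Theorem 1.* For VI use Lemma 4. For wVI, reject if some weight exceeds $p$, and return the input if $|V(G)|\le p$. Otherwise $\hat G$ has polynomial size, and we apply Lemmas 5 and 4. ∎

Lemma 5 has no analogue for wCOC, since deleting part of a clique can be useful there. However, a crown with a large enough demand never splits a clique.

*Proof of Theorem 2.* Delete every vertex of weight greater than $W$ and charge it to $k$. If now $k\le0$, decide the instance directly. If at most $W$ vertices remain, return them. Otherwise $\hat G$ has polynomial size. Apply Fact A to $\hat G$ with $\lambda=W$. For a solution $S$, the set $\hat S$ meets all $|H|+r$ connected sets, so we may reject if $|H|+r>k$.

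Apply Lemma 3 with $q=2W$. By (2), every $h\in H'$ is adjacent to two components of $\hat G[C']$. Another copy $h'$ of the same vertex has the same closed neighborhood. Therefore $h'\notin C$, and $h'\in N(C')\subseteq H'$. Thus $H'=\hat H_0$ for some $H_0\subseteq V(G)$. As $C'$ is a union of components of $\hat G-H'$, also $C'=\hat C_0$ for some $C_0$.

Return $(G-(H_0\cup C_0),\,k-w(H_0),\,W)$. By (3), every solution of the input spends at least $w(H_0)$ on $H_0\cup C_0$, so its remainder solves the output. Conversely, adding $H_0$ to a solution of the output solves the input. The output has total weight at most $3Wr+(2W+1)|H|\le3kW$. ∎

## 4 A Kernel with $o(p^2)$ Vertices

**Theorem 6.** *There is a constant $\gamma>0$ such that VI and wVI admit kernels with $O\big(p^2/2^{\gamma(\log p)^{1/3}}\big)$ vertices.*

**Corollary 7.** *COC and wCOC admit kernels with the same bound for $p=k+W$. For $k=\Theta(W)$, this bound is $o(kW)$.*

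A solution can be certified by labeling every vertex with its component, but this takes $p^2$ labels. We instead split the graph into a few *hubs* and many *pieces*, so that a solution separates few vertices from the bulk of their pieces. One label per piece then nearly suffices. There may still be about $p^2$ very small pieces. These receive no labels, and we count them with a polynomial.

Throughout this section all sizes are polynomial in $p$, and $\tilde O$ hides a factor $2^{O((\log\log p)^3)}$.

### 4.1 From Verifiers to Vertex Integrity

A *formula* is a CNF formula with at most three literals per clause. Clauses with at most two literals are *2-clauses*. The *cost* of a formula is the number of variables plus the number of clauses with three literals. Thus 2-clauses are free.

**Lemma 8.** *From a formula of cost $N\geq 1$ we can construct in polynomial time a VI instance with at most $60N$ vertices, including a vertex $z^1$ for every variable $z$, such that the sets $\{z: z^1\in S\}$ for solutions $S$ are exactly the satisfying assignments.*

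*Proof.* We first build a graph $\Gamma$.

- For a variable $z$, take vertices $z^i,\bar z^i$ for $i\in\{1,2,3\}$ and edges $z^i\bar z^j$ for $i\ne j$. This is a 6-cycle. Its only vertex covers of size three are $\{z^1,z^2,z^3\}$ and $\{\bar z^1,\bar z^2,\bar z^3\}$.
- For a clause $a\vee b$, possibly with $a=b$, add the edge $a^1b^2$.
- For a clause $a_1\vee a_2\vee a_3$, add a new triangle $y^1y^2y^3$ and the edges $y^ia_i^{i+1}$, with superscripts modulo 3.

Let $k$ be three times the number of variables plus twice the number of these triangles. A vertex cover of size at most $k$ uses exactly three vertices of each 6-cycle and two of each clause triangle. The literals it chooses satisfy every clause, and every satisfying assignment arises in this way. The superscripts properly color $\Gamma$.

Let $\nu=|V(\Gamma)|\le6N$. For each color $i$, add a clique $Q_i$ of size $2\nu$, joined completely to that color class. Add an isolated clique $Q_0$ of size $3\nu$, and set $p'=3\nu+k\le 4\nu$.

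A vertex cover of $\Gamma$ of size at most $k$ leaves components of size at most $3\nu$, so it is a solution. Conversely, let $S$ be a solution. The clique $Q_0$ forces $|S\setminus Q_0|\le k$. If an edge $uv$ of $\Gamma$ with colors $i,j$ avoided $S$, then $(Q_i\cup Q_j\cup\{u,v\})\setminus S$ would be connected. This would give $p'\ge4\nu+2$. So $S\cap V(\Gamma)$ is a vertex cover. ∎

The next lemma is a variant of the table encoding in [25], with 2-CNF formulas as entries.

**Lemma 9.** *Let $\Psi_1,\dots,\Psi_M$ be satisfiable 2-CNF formulas on $b$ variables, and let $q\ge1$ be an integer. We can construct in polynomial time a formula of cost $\tilde O(b\sqrt{qM})$ with at most $8q$ disjoint $b$-tuples of variables, called slots, such that:*

1. *in every satisfying assignment, every slot satisfies some $\Psi_i$;*
2. *given satisfying assignments for at most $q$ distinct $\Psi_i$, one for each, some satisfying assignment of the formula has all of them in slots.*

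*Proof.* We may assume $q\le M$. View the indices as strings of length $\lceil\log M\rceil$. For each $0\le j\le\log q$ and each string in $\{0,1\}^j$, create four buckets. Put index $i$ into all buckets of all strings $E_j(i,y)$ from Fact D. There are at most $8q$ buckets, of total size $\tilde O(M)$. A set of $a\le q$ indices with $2^j\le a<2^{j+1}$ meets at least $4\cdot2^{j-1}>a$ buckets. By Hall's theorem, any $q$ indices can be assigned to distinct buckets containing them.

Each nonempty bucket gets one slot. If it has $s$ indices, arrange them in a square array of side $\lceil\sqrt s\rceil$, with repetitions if necessary. Introduce variables $r_u$ for the rows and $c_v$ for the columns, and require at least one of each kind to be true. For each literal $a$ of the slot, introduce variables $r_{u,a}$ and $c_{v,a}$ with
$$r_{u,a}\leftrightarrow(\neg r_u\vee a),\qquad c_{v,a}\leftrightarrow(\neg c_v\vee a).$$
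All this costs $O(b\sqrt s)$. For each clause $a\vee a'$ of the formula at position $(u,v)$, add the 2-clause $r_{u,a}\vee c_{v,a'}$. These clauses say precisely that the slot satisfies every formula whose row and column are both true.

This proves (1). For (2), select one position in each bucket according to Hall's theorem, and fill unused slots with any satisfying assignment of the selected formula. The cost bound follows from the Cauchy–Schwarz inequality. ∎

A *verifier* consists of a RAM program with $O(\log p)$-bit words, a constant number of read-only tables, and a set of 2-clauses on the bits of a *certificate*. Table $i$ has $T_i$ entries of $(\log p)^{O(1)}$ bits. A dictionary is stored as a sorted table and accessed by binary search.

The verifier has a time budget $\theta$, which also bounds the certificate length, and a budget of $q_i\le\theta$ probes to table $i$. It accepts a certificate if the 2-clauses hold and the program accepts within these budgets. The program does not evaluate the 2-clauses.

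**Lemma 10.** *From a verifier we can construct in polynomial time a formula of cost $\tilde O(\theta+\sum_i\sqrt{q_iT_i})$ whose satisfying assignments, restricted to the certificate bits, are exactly the accepted certificates.*

*Proof.* Apply Lemma 9 to each table, where $\Psi_j$ consists of unit clauses spelling out the address $j$ and its entry. Modify the program so that it sorts the slots and answers each probe by searching among them. It rejects if the address is absent. By (1) all answers are correct, and by (2) the slots can hold all entries needed in a run. Apply Fact E to this program and add the 2-clauses. ∎

### 4.2 Hubs, Pieces and Blocks

We use vertex expander decompositions in the following form.

**Lemma 11.** *Given an $n$-vertex graph $G$ and $\tau\ge1$, we can find in polynomial time a set $X$ of $O(n\log^2(n+1)/\tau)$ vertices such that every component $P$ of $G-X$ and every $S\subseteq P$ satisfy*
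$$|P|-\mathrm{mc}(G[P]-S)\le\tau|S|.$$

*Proof.* Let $\alpha=O(\log (n+1))$ bound the ratio in Fact B. If $\tau<8\alpha$, take $X=V(G)$. Otherwise start with $X=\varnothing$. As long as Fact B finds, in some component $P$ of $G-X$, a separation $(A,B)$ of sparsity below $4\alpha/(\tau|P|)$, add $A\cap B$ to $X$.

Say $|A|\le|B|$. Then $|A\cap B|<4\alpha|A|/\tau\le|A|/2$, so $|A\cap B|\le8\alpha|A\setminus B|/\tau$. Charge the separator to $A\setminus B$. This set is nonempty and has at most $|P|/2$ vertices, so each vertex is charged at most $\log n$ times. This bounds $|X|$.

Suppose that $P$ and $S$ violate the inequality at the end. Distribute the components of $G[P]-S$ one at a time to the smaller of two sides, and then add $S$ to both. The sizes of the sides differ by at most $\mathrm{mc}(G[P]-S)$. So the smaller exceeds $\tau|S|/2$, and the larger is at least $|P|/2$. This separation has sparsity below $4/(\tau|P|)$, and the process would not have stopped. ∎

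Now fix a VI instance $(G,p_0)$ with $n\le p^2$ vertices and $p_0\le p$, where $p$ exceeds a sufficiently large constant. A vertex $v$ of degree at least $p$ lies in every solution $S$, because otherwise $S$ and the component of $v$ together contain $v$ and all its neighbors. We delete such vertices and decrease $p_0$ accordingly. From now on all degrees are less than $p$.

For a small absolute constant $\gamma_0>0$, chosen in Section 4.3, put
$$\kappa=\lfloor\gamma_0(\log p)^{1/3}\rfloor,\qquad K=2^\kappa=p^{o(1)},\qquad d=K^9 .$$
Apply Lemma 11 with $\tau=p/K^8$. The vertices of $X$ are the *hubs*, and $|X|=\tilde O(pK^8)$. The components of $G-X$ are the *pieces*.

A piece is *tiny* if it has at most $K$ vertices and at most $d$ edges to hubs. A hub is *rich* if it is adjacent to at least $p/d$ tiny pieces. A piece is *implicit* if it is tiny and all its neighbors are rich. All other pieces are *explicit*.

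**Lemma 12.** *There are $\tilde O(p^2/K)$ explicit pieces. If $S$ is a solution and $A$ is a component of $G-S$, then at most $p$ pieces are adjacent to $A\cap X$, and $A$ contains at most $d^2$ rich hubs.*

*Proof.* At most $n/K$ pieces have more than $K$ vertices. At most $p|X|/d$ have more than $d$ edges to hubs. At most $|X|p/d$ tiny pieces are adjacent to a hub that is not rich. This proves the first claim.

Every piece adjacent to $A\cap X$ meets $A\cup S$, which has at most $p$ vertices. If $A$ has $y$ rich hubs, counting their adjacencies with tiny pieces gives $y\cdot p/d\le pd$. ∎

Let $G'$ be $G$ without the implicit pieces. This graph may have far more than $p^2$ edges, so we sparsify it.

**Lemma 13.** *In polynomial time we can either conclude that there is no solution, or find a spanning subgraph $F$ of $G'$, a set $Z\subseteq V(G')$ of size $\tilde O(p^2/K)$, and at most $p$ disjoint blocks $B_i\subseteq V(G')$ of size at most $4p$, such that:*

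1. *every vertex set $L$ spans at most $2K^2|L|$ edges of $F$;*
2. *every edge of $G'$ outside $F$ either has both ends in $Z$, or has both ends in one block $B_i$, where they are joined by $K$ internally disjoint paths of $F[B_i]$.*

*Proof.* Apply Lemma 11 to $G'$ with $\tau=p/K$, obtaining $X_0$ of size $\tilde O(pK)$. Call a component $Q$ of $G'-X_0$ large if $|Q|>2p$. For a solution $S$, a large component satisfies $|Q|/2\le|Q|-p\le(p/K)|S\cap Q|$. Hence we may reject if the large components have more than $2p^2/K$ vertices in total.

Let $Z$ consist of $X_0$, the large components, and all vertices of $G'$ with more than $K^2$ neighbors in $X_0$. There are at most $p|X_0|/K^2=\tilde O(p^2/K)$ vertices of the last kind. Group the components that are not large greedily into blocks of size at most $4p$, all but one of size at least $2p$.

Let $F$ consist of the subgraphs given by Fact C for the blocks, together with all edges between $X_0$ and $V(G')\setminus Z$. Then (2) holds. Orient each forest towards its roots and the remaining edges towards $X_0$. All out-degrees are at most $K+K^2$, which gives (1). ∎

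### 4.3 Counting the Implicit Pieces

For a set $Y$ of at most $d^2$ hubs, let $U(Y)$ be the total size of the implicit pieces adjacent to $Y$. We need to certify a tight upper bound on $U(Y)$ while reading few of these pieces.

Put $t=26\kappa$ and $\Delta=1+t(2t+1)$. Since $(2d^2+2)^\Delta=2^{O(\kappa^3)}$, we can fix $\gamma_0$ so that
$$(2d^2+2)^\Delta\le p^{1/4}.\tag{1}$$
For a set $I$ of hubs with $1\le|I|\le\Delta$, let $\sigma(I)$ be the total size of the implicit pieces $P$ with $I\subseteq N(P)$. At most $n(d+1)^\Delta\le p^{9/4}$ of these numbers are nonzero. We compute them in polynomial time and store them in a dictionary.

Let $\beta(z)=\prod_{i=1}^t(1-z/i)$. Then $\beta(0)=1$ and $\beta(1)=\dots=\beta(t)=0$. Since $t$ is even, $\beta(z)=\binom{z-1}{t}>0$ for integers $z>t$. Given a chain $Y=R_0\supseteq R_1\supseteq\dots\supseteq R_{2t}$, define for $I,J\subseteq Y$
$$\phi(J)=1+(|J|-1)\prod_{j=0}^{2t}\beta(|J\cap R_j|),\qquad c_I=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}\phi(I').$$
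Given also a set $\mathcal E$ of implicit pieces adjacent to $Y$, let
$$\hat U=\sum_{\substack{I\subseteq Y\\1\le|I|\le\Delta}}c_I\,\sigma(I)\;-\;\sum_{P\in\mathcal E}|P|\,\big(\phi(N(P)\cap Y)-1\big).\tag{2}$$
By (1), all these numbers are integers with $O(\log p)$ bits, and the first sum can be evaluated in time $\tilde O(p^{1/4})$.

**Lemma 14.** *For every chain and every $\mathcal E$ we have $\hat U\ge U(Y)$. If at most $p$ pieces are adjacent to $Y$, then equality holds for some chain and some $\mathcal E$ with $|\mathcal E|\le(2t+1)p/K^{26}$.*

*Proof.* The function $\phi$ is a polynomial of degree at most $\Delta$ in the indicator vector of $J$, and $\phi(\varnothing)=0$. By Möbius inversion, $\phi(J)$ is the sum of $c_I$ over all $I\subseteq J$ with $1\le|I|\le\Delta$. So the first sum in (2) equals $\sum_P|P|\,\phi(N(P)\cap Y)$, taken over the implicit pieces adjacent to $Y$. It follows that
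$$\hat U-U(Y)=\sum_{P\notin\mathcal E}|P|\,\big(\phi(N(P)\cap Y)-1\big),$$
where $P$ again ranges over implicit pieces adjacent to $Y$. As $\phi(J)\ge1$ for $J\neq\varnothing$, this is nonnegative.

Now choose the chain at random, keeping each element of $R_j$ in $R_{j+1}$ independently with probability $1/2$. Fix $J\ne\varnothing$ and put $z_j=|J\cap R_j|$. If $\phi(J)>1$, then no $z_j$ lies in $\{1,\dots,t\}$. So either $z_{2t}>0$, or there is $j<2t$ with $z_j>t$ and $z_{j+1}=0$. The first event has probability at most $d^22^{-2t}\le2^{-t}$. The second has probability at most $2t\,2^{-t}$.

Hence, for some chain, at most $(2t+1)2^{-t}p$ implicit pieces have $\phi(N(P)\cap Y)>1$. Let $\mathcal E$ be the set of these pieces. ∎

The chain and $\mathcal E$ will be part of the certificate, so the kernel uses no randomness. The verifier need not check that $\mathcal E$ contains all errors of the polynomial, because an omission can only increase $\hat U$.

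### 4.4 Kernelization Algorithm

**Labels.** A *label* is an integer in $\{0,\dots,p^2\}$, where $0$ means deleted. Two labels *conflict* if they are distinct and nonzero. A labeling *respects* an edge if the labels of its ends do not conflict.

A nonzero label with binary digits $a_j$ is stored as the pairs $(a_j,1-a_j)$, and the label $0$ as pairs $(0,0)$. Two stored labels $(u_j,u'_j)_j$ and $(v_j,v'_j)_j$ do not conflict exactly when the 2-clauses $\neg u_j\vee\neg v'_j$ and $\neg u'_j\vee\neg v_j$ hold for all $j$.

**Listing conflicts.** Suppose we have a fixed list of $m$ pairs of label positions in the certificate, where the first position of each pair is the label of a hub. The verifier can find all conflicting pairs as follows.

Split the pairs of each hub into groups of size at most $g$, using at most $|X|+m/g$ groups in total. Give each group an extra label in the certificate. Add 2-clauses stating that it does not conflict with the second label of any pair in the group. If the extra label equals the label of the hub, the group has no conflict. Otherwise the verifier reads the group from a table and tests its pairs.

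This never misses a conflict. Suppose there are $e$ conflicts. The certificate can then use the extra label $0$ for the groups containing them, and the label of the hub elsewhere. With this choice only $eg$ pairs are read.

**The certificate.** Besides the auxiliary data named in the steps below, the certificate contains

- an integer $W\ge0$;
- a label for every hub and a nonzero label for every explicit piece;
- a set $D\subseteq V(G)\setminus X$, with a label for each of its vertices.

For $v\in V(G')$, let $\ell_0(v)$ be the label of the hub $v$ or of the piece containing $v$. Let $\ell(v)$ be the individual label if $v\in D$, and $\ell_0(v)$ if $v\in V(G')\setminus D$. Evaluating $\ell(v)$ takes $\tilde O(1)$ time and probes. The certificate *describes* the set $S=\ell^{-1}(0)\subseteq X\cup D$. An implicit piece disjoint from $D$ is *hidden*, and its vertices have no labels.

**Verify a solution (VerifyVI).** The verifier checks that the certificate is well formed, including that listed sets have no repetitions, and performs the following steps.

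1. Check that $|S|+W\le p_0$. For every implicit piece meeting $D$, check that it lies in $D$ and that $\ell$ respects all edges incident with it. By comparison with a stored count, check that every implicit piece of size greater than $W$ lies in $D$.
2. Check that $\ell$ respects all edges of $F$ incident with $D\setminus S$. Using $g=K^3$, list the edges of $F$ with an end in $X$ that $\ell_0$ does not respect. Check that each has an end in $D$.
3. The certificate contains a labeling of $Z$, constrained by 2-clauses to respect $G[Z]$. Check that it agrees with $\ell$. The certificate also contains the slots of Lemma 9 for $q=\lceil p/K\rceil$, where $\Psi_i$ says that the slot holds the index $i$ and a labeling respecting $G[B_i]$. For each block with at least $K$ vertices of $S$, find a slot with its index and check that it agrees with $\ell$.
4. Take one pair for every triple $(x,x',P)$ with $P$ implicit and $x,x'\in N(P)$. Using $g=\lceil\sqrt p\rceil$, list the triples for which $\ell(x)$ and $\ell(x')$ conflict. Check that each has $P\subseteq D$.
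5. For every nonzero label $a$ in use, compute the number $n_a$ of vertices with $\ell(v)=a$, the set $Y_a$ of rich hubs with label $a$, and the total size $u_a$ of the implicit pieces in $D$ adjacent to $Y_a$. Check that $|Y_a|\le d^2$. If $Y_a=\varnothing$, put $\hat U_a=0$. Otherwise read a chain and a set $\mathcal E_a$ from the certificate, check that they are as required in (2), and compute $\hat U_a$ by (2). Check that $n_a+\hat U_a-u_a\le W$.

The formula of Lemma 9 used in step 3 is conjoined with the formula of the verifier. Below, acceptance includes that it is satisfied.

**Lemma 15.** *Every accepted certificate describes a solution.*

*Proof.* We first show that $\ell$ respects $F$. Edges meeting $S$ are respected by definition, and edges meeting $D\setminus S$ are tested in step 2. On the ends of any other edge we have $\ell=\ell_0$. Such an edge either lies in one piece, or has an end in $X$ and is covered by the listing in step 2.

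Step 3 covers the edges inside $Z$ and inside blocks with at least $K$ vertices of $S$. Consider any remaining edge of $G'$ with both ends outside $S$. One of the $K$ paths from Lemma 13 avoids $S$, and $\ell$ is constant along it. Thus $\ell$ respects $G'$. By step 1 it also respects all edges at implicit pieces that are not hidden.

By step 4, the neighbors of a hidden piece that lie outside $S$ all have the same label. If there is such a neighbor, give the piece this label. Otherwise the piece is a component of $G-S$, and it has size at most $W$ by step 1.

Every other component of $G-S$ now lies within one label class. All neighbors of implicit pieces are rich, so class $a$ has exactly $n_a+U(Y_a)-u_a$ vertices. By Lemma 14 and step 5, this is at most $W$. Finally, $|S|+W\le p_0$. ∎

**Lemma 16.** *The budgets can be chosen so that every solution is described by an accepted certificate and the resulting formula has cost $\tilde O(p^2/\sqrt K)$.*

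*Proof.* Let $S$ be a solution and $W=\mathrm{mc}(G-S)$. Number the components of $G-S$ from $1$. Give every hub its component number, or $0$ if it is in $S$.

For an explicit piece $P$, choose a largest component $P^*$ of $G[P]-S$. Give $P$ the number of the component of $G-S$ containing $P^*$, and put $P\setminus P^*$ into $D$. If $P\subseteq S$, take $P^*=\varnothing$ and use label $1$. Also put into $D$ every implicit piece meeting $S$. Label the vertices of $D$ by their component numbers, or by $0$ if they are in $S$. By Lemma 11,
$$|D|\le(p/K^8+K)|S|=O(p^2/K^8).$$
Choose the copies, slots and extra labels as described above. Lemma 12 allows us to choose each chain and each $\mathcal E_a$ as in Lemma 14, so that $\hat U_a=U(Y_a)$. Then all tests succeed. It remains to bound the resources.

*Step 1.* At most $p$ implicit pieces lie in $D$, each with $K^{O(1)}$ incident edges. Reading them also yields the numbers $u_a$.

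*Step 2.* Every neighbor of a vertex of $D\setminus S$ lies in $D\cup X$. Every listed conflict is an edge between $X$ and $D$. By Lemma 13, the set $D\cup X$ spans $O(p^2/K^6)$ edges of $F$, and $F$ has at most $2K^2p^2$ edges. So there are $O(p^2/K)$ groups, and $O(p^2/K^3)$ edges are read.

*Step 3.* At most $p/K$ blocks are examined, so $\tilde O(p^2/K)$ labels are compared. The formula of Lemma 9 has $b=\tilde O(p)$ and $M\le p$, and therefore cost $\tilde O(p^2/\sqrt K)$.

*Step 4.* There are at most $p^2d^2$ triples and at most $pd^2$ conflicts. The number of groups and the number of triples read are at most $p^{3/2+o(1)}$.

*Step 5.* All $n_a$ are obtained in time $\tilde O(p^2/K)$ by adding up the sizes of the explicit pieces and correcting for $D$ and $X$. At most $|X|$ sets $Y_a$ are nonempty, so the first sums in (2) take total time $p^{5/4+o(1)}$. The sets $\mathcal E_a$ have total size $\tilde O(p|X|/K^{26})=\tilde O(p^2/K^{18})$. Processing one of their pieces takes $\tilde O(d)$ time and probes. The table of neighborhoods of the pieces has $O(n+p|X|)=\tilde O(K^8p^2)$ entries.

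We use separate tables for the following rows. Entries are upper bounds up to $\tilde O(1)$ factors.

| Data | Time and probes | Table size |
|---|---|---|
| Hubs, $Z$, blocks, piece of a vertex, piece sizes, hub of a group | $p^2/K$ | $p^2$ |
| Implicit pieces and counts (step 1) | $p^{1+o(1)}$ | $p^{2+o(1)}$ |
| Edges of $F$ (step 2) | $p^2/K^3$ | $K^2p^2$ |
| Triples (step 4) | $p^{3/2+o(1)}$ | $p^{2+o(1)}$ |
| Values $\sigma(I)$ (step 5) | $p^{5/4+o(1)}$ | $p^{9/4}$ |
| Neighborhoods of pieces (step 5) | $p^2/K^9$ | $K^8p^2$ |

These bounds do not depend on $S$, and we take them as the budgets. The total time and the certificate length are $\tilde O(p^2/K)$. In every row, the product of the two entries is $\tilde O(p^4/K)$. Lemma 10 now gives the claimed cost. ∎

*Proof of Theorem 6.* For bounded $p$, use Theorem 1. Otherwise, the proof of Theorem 1 yields either an instance with at most $p$ vertices, which we return, or an unweighted instance $(G,p_0)$ with at most $p^2$ vertices and $p_0\le p$. In the second case we may assume that the input has more than $p$ vertices. So the decompositions, the tables and the formula can all be built in polynomial time.

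By Lemmas 15 and 16, the formula is satisfiable exactly when there is a solution. Lemma 8 turns it into an unweighted instance with
$$\tilde O(p^2/\sqrt K)=p^2\cdot2^{-\kappa/2+O((\log\log p)^3)}$$
vertices. The theorem follows with $\gamma=\gamma_0/3$. ∎

*Proof of Corollary 7.* Again we may assume that $p$ is large. The proof of Theorem 2 decides the instance, leaves at most $W$ vertices, or leaves total weight at most $3kW\le p^2$. In the last case, let $k'$ be the remaining budget, and apply the construction to the blow-up with $p_0=k'+W$.

Fix the value $W$ in the certificate. Let the verifier also check that $S$, together with the removed vertices of high degree, contains all or none of the copies of each vertex. This takes $\tilde O(p)$ probes to a table of size $O(p^2)$. Output the graph of Lemma 8 with that lemma's $k$ as the deletion budget and $3\nu$ as the component bound. Its proof shows that this COC instance is equivalent to the formula. ∎

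## 5 Obstacles to a Smaller Exponent

We consider two classes of kernels for VI. A *deletion kernel* always outputs the disjoint union of a subgraph of its input and some cliques. CrownVI and the VI kernel of [7] are of this kind.

A *faithful encoding* is a polynomial-time algorithm that takes an instance $(G,p)$ with at most $p^2$ vertices and a set $T$ of at most $p$ marked vertices. It outputs an instance whose graph contains $T$ and which has the same *traces* $S\cap T$ of solutions $S$.

Section 4 gives a faithful encoding with the size bound of Theorem 6. To see this, add a certificate bit $z_v$ for each $v\in T$, check that it records whether $v$ is deleted, and identify $v$ with the vertex $z_v^1$ of Lemma 8.

**Theorem 17.** *Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, VI has no deletion kernel with $O(p^{2-\varepsilon})$ vertices for any $\varepsilon>0$.*

**Theorem 18.** *Suppose that VI has a faithful encoding with $O(p^{2-\varepsilon})$ vertices for some $0<\varepsilon\le1$. Then there are $\delta>0$ and a nondeterministic algorithm with running time $N^{2-\delta}d^{O(1)}$ that accepts two lists of $N$ vectors in $\{0,1\}^d$ exactly when no vector of the first is orthogonal to a vector of the second.*

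We know of no algorithm with this running time for general $d$.

*Proof of Theorem 17.* Let $(\Gamma,k)$ be a Vertex Cover instance with $\nu\ge k$ vertices, and put $p=3\nu+k$. Subdivide every edge once and attach $2\nu$ leaves to every original vertex. Add $p+1$ disjoint paths with $3\nu$ vertices each.

A vertex cover of size at most $k$ is a solution. Conversely, a solution misses one of the paths, so it has at most $k$ vertices. It contains an end or the subdivision vertex of every edge of $\Gamma$, since otherwise $p\ge4\nu+3$. Hence it yields a vertex cover of size at most $k$.

The constructed graph is 2-degenerate. The output of a deletion kernel, with its parameter capped at its number of vertices, can therefore be described by $O(\nu^{2-\varepsilon}\log\nu)$ bits. Dell and van Melkebeek [9] showed that a polynomial-time compression of $\nu$-vertex Vertex Cover to $O(\nu^{2-\varepsilon'})$ bits, for any $\varepsilon'>0$, implies $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. ∎

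*Proof of Theorem 18.* Take a batch of $m=a^2$ vectors of the second list, split into $a$ groups of $a$ vectors. Put $W=3ad$ and $p=4ad$. For each group, build the following gadget.

- Take a center adjacent to $2d$ marked literal vertices $x_1,\bar x_1,\dots,x_d,\bar x_d$.
- For every vector $y$ of the group and every $i$ with $y_i=1$, add a term vertex. Make it adjacent to $x_i$ and to all $\bar x_j$ with $j<i$ and $y_j=1$.
- Attach leaves to the center until the gadget has $W+d+a$ vertices.

Finally, add one isolated $K_W$. The graph has at most $p^2$ vertices, of which $2ad\le p$ are marked.

For $x\in\{0,1\}^d$, let $T_x$ be the set of the $ad$ marked vertices whose literals are true under $x$. Deleting $T_x$ isolates one term vertex of each $y$ that is not orthogonal to $x$, namely the one for their first common coordinate. Everything else in a gadget stays connected to its center. So the component of a center has size $W$ plus the number of vectors of its group orthogonal to $x$. Every solution has at most $ad$ vertices outside $K_W$. Hence $T_x$ is a trace exactly when $x$ is orthogonal to no vector of the batch.

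Run the faithful encoding once for the batch, in time $(md)^{O(1)}$. Its output has $\nu=O(sd^2)$ vertices, where $s=\lceil m^{1-\varepsilon/2}\rceil$. For each $x$ in the first list, guess a labeling of the output graph that describes a solution with trace $T_x$. The trace and the class sizes can be checked in time nearly linear in $\nu$.

With labels stored as in Section 4.4, respecting all edges amounts to $O(\log\nu)$ equations $u^{\mathsf T}Av=0$, where $A$ is the adjacency matrix and $u,v$ are 0/1 vectors. We check these for all $x$ together by multiplying $A$ with $O(\log\nu)$ matrices of dimensions $\nu\times N$.

By Lotti and Romani [19], for every $\eta>0$ there is $\rho$ such that an $s\times s$ matrix and an $s\times s^\rho$ matrix can be multiplied with $O(s^{\rho+1+\eta})$ operations. Take $\eta=\varepsilon/4$. Choose $m=\Theta(N^\alpha)$, with $\alpha>0$ so small that $s^\rho=O(N)$ and the encoding takes time $Nd^{O(1)}$. Splitting $A$ into blocks of order $s$, we handle one batch in time $Nm^{1-\varepsilon/4}(d\log N)^{O(1)}$. There are $\lceil N/m\rceil$ batches, the last padded by repetitions. The claim follows with $\delta=\alpha\varepsilon/5$. ∎
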